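\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[T1]{fontenc}
\usepackage[hmargin=0.8in,height=8.6in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[The limit of the fractional Wishart process]{A short proof of the functional limit theorem for the fractional Wishart process.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pardo, P\'erez and P\'erez-Abreu proved that the empirical spectral process of
a fractional Wishart matrix with Hurst parameter $H\in(1/2,1)$ converges weakly
to a family of dilations of the free Poisson distribution. We give a direct
proof, in which a dimension count and the strong law of large numbers reduce
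the problem to finitely many times. No tightness argument, stochastic calculus
or evolution equation is used. The proof yields almost sure convergence, covers
every $H\in(0,1)$, and allows any initial matrices whose spectral measures tend
to $\delta_0$.

\noindent{\small\textbf{Key words and phrases:} Fractional Wishart process,
empirical spectral measure, Marchenko--Pastur law, L\'evy distance.}
\end{abstract}
\maketitle

\section{Introduction.}

This note concerns the spectrum of a large fractional Wishart matrix, viewed as
a function of time. Fix $H\in(0,1)$ and let $\{b_{ij},\ i,j\geq1\}$ be
independent fractional Brownian motions, that is, continuous centered Gaussian
processes with
\[
b_{ij}(0)=0\qquad\text{and}\qquad
\E\big[(b_{ij}(t)-b_{ij}(s))^2\big]=|t-s|^{2H}.
\]
Given $p=p(n)$ and a deterministic real $p\times n$ matrix $A^{(n)}$, put
\[
B^{(n)}(t)=\frac{1}{\sqrt n}\big(b_{ij}(t)\big)_{i\leq p,\,j\leq n},
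\qquad N^{(n)}(t)=A^{(n)}+B^{(n)}(t).
\]
The scaled fractional Wishart process is $X^{(n)}=(N^{(n)})^*N^{(n)}$, where
$*$ stands for transposition. Its eigenvalues
$\lambda^{(n)}_1(t),\dots,\lambda^{(n)}_n(t)$ define the empirical spectral
process
\[
\mu^{(n)}_t=\frac1n\sum_{j=1}^n\delta_{\lambda^{(n)}_j(t)},\qquad t\geq0.
\]

The behavior at a single time is classical. For $c>0$, the \textit{free
Poisson} or \textit{Marchenko--Pastur distribution} is
\[
\mu_c(dx)=(1-c)_+\,\delta_0(dx)
+\frac{\sqrt{(x-a_-)(a_+-x)}}{2\pi x}\,\mathbf 1_{(a_-,a_+)}(x)\,dx,
\qquad a_\pm=(1\pm\sqrt c)^2 .
\]

\begin{proposition}[Marchenko and Pastur \cite{MP}; see {\cite[Chapter 3]{BS}}]\label{mp}
For each $n$, let $G$ be a $p\times n$ matrix of independent standard normal
variables. If $p/n\to c\in(0,\infty)$, then almost surely the empirical spectral
measure of $n^{-1}G^*G$ converges weakly to $\mu_c$.
\end{proposition}

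For $H=1/2$, the eigenvalues of the Wishart process form a diffusion, described
by Bru \cite{Bru}, and the limit of the whole process $\mu^{(n)}$ was found with
It\^o calculus by Cabanal-Duvillard and Guionnet \cite{CG} and by P\'erez-Abreu
and Tudor \cite{AT}.

For $H\in(1/2,1)$, the limit was obtained by Pardo, P\'erez and P\'erez-Abreu
\cite[Theorem 1]{PPP}. It is the family $(\mu_{c,H}(t),t\geq0)$, where
$\mu_{c,H}(t)$ is the image of $\mu_c$ under $x\mapsto t^{2H}x$, which they call
the \textit{non-commutative fractional Wishart process}. Their proof establishes
tightness through the Hoffman--Wielandt inequality and fourth moment bounds for
the increments of $X^{(n)}$. It then identifies the subsequential limits by
self-similarity, Proposition \ref{mp} and Cauchy--Stieltjes transforms. Song, Yao
and Yuan \cite[Section 5]{SYY} recovered the result, for entries that solve a
stochastic differential equation, again by way of a tightness criterion for
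measure-valued processes. They obtain convergence in probability, and note that
their almost sure argument for Wigner matrices does not carry over to the Wishart
case \cite[Remark 5.1]{SYY}. See also \cite{JPP} for symmetric Gaussian matrix
processes and \cite{Survey} for a survey.

Our purpose is to prove the following form of the theorem of \cite{PPP} by a
single direct estimate. As usual, $\Pr(\R)$ denotes the probability measures on
$\R$ with the weak topology, and $C(\R_+,\Pr(\R))$ carries the topology of
locally uniform convergence.

\begin{theorem}\label{main}
Let $H\in(0,1)$. Suppose that $p/n\to c\in(0,\infty)$ and that
$\mu^{(n)}_0\to\delta_0$ weakly. Then, almost surely,
\[
(\mu^{(n)}_t,t\geq0)\longrightarrow(\mu_{c,H}(t),t\geq0)
\qquad\text{in }C(\R_+,\Pr(\R)).
\]
In particular, the processes $\mu^{(n)}$ converge weakly to $\mu_{c,H}$ in this
space.
\end{theorem}

The idea is to perturb $N^{(n)}$ instead of $X^{(n)}$, and to compare singular
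values in the L\'evy distance. In Section 2 we see, by intersecting two
subspaces, that adding a matrix with few large singular values has little effect
in this distance. The hypothesis on $\mu_0^{(n)}$ says exactly that $A^{(n)}$ is
such a matrix. So is every short increment of $B^{(n)}$, by the strong law applied
to its independent entries. In Section 3 we discard both and are left with
Gaussian matrices at finitely many times. Thus Proposition \ref{mp}, which is also
quoted in the earlier proofs, is the only result on random matrices that we need.
A proof of it is recalled in the Appendix for completeness.

The ingredients are all known, and our contribution is to combine them so that
the compactness step disappears. Lemma \ref{pert} is a form of the singular value
inequality of Weyl and Ky Fan \cite{Fan}, and bounds of this type are standard in
random matrix theory \cite[Appendix A]{BS}. Averaging the moduli of continuity of
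the entries appears in the treatment of Wigner matrices in
\cite[Section 3]{SYY}, where it serves to construct compact sets. The passage to a
finite grid is the usual proof of a uniform law of large numbers
\cite[Section 19.2]{vdV}.

\section{A perturbation bound for spectral measures.}

\subsection{Notation.}

For $\mu,\nu\in\Pr(\R)$, write $F_\mu(x)=\mu\big((-\infty,x|x|]\big)$ and
\[
d(\mu,\nu)=\inf\Big\{\varepsilon>0:\ F_\mu(x)\leq F_\nu(x+\varepsilon)+\varepsilon
\ \text{ and }\ F_\nu(x)\leq F_\mu(x+\varepsilon)+\varepsilon
\ \text{ for all }x\in\R\Big\}.
\]
This is the L\'evy metric transported by the homeomorphism $x\mapsto x|x|$, so it
metrizes weak convergence. The topology of $C(\R_+,\Pr(\R))$ is the compact-open
topology, which is the same for all such metrics, and we may therefore work with
$d$.

For a real $p\times n$ matrix $M$, let $\mu[M]$ be the empirical spectral measure
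of $M^*M$, and let $\|M\|^2=\sum_{i,j}M_{ij}^2$. The singular values of $M$ are
the square roots of the $n$ eigenvalues of $M^*M$. Hence $nF_{\mu[M]}(x)$ counts
the singular values that are at most $x$. By the min-max principle, for $x\geq0$,
\begin{equation}\label{minmax}
nF_{\mu[M]}(x)=\max\big\{\dim V:\ V\text{ a subspace of }\R^n,\
|Mv|\leq x|v|\text{ for all }v\in V\big\}.
\end{equation}

\subsection{The bound.}

\begin{lemma}\label{pert}
For all real $p\times n$ matrices $M$ and $D$,
\[
d\big(\mu[M+D],\mu[M]\big)\leq
\min\Big\{d\big(\mu[D],\delta_0\big),\ \big(n^{-1}\|D\|^2\big)^{1/3}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\varepsilon$ exceed the right-hand side. Then at most $n\varepsilon$ singular
values of $D$ exceed $\varepsilon$. If $\varepsilon>d(\mu[D],\delta_0)$, this is the
definition of $d$ at $x=0$. If $n\varepsilon^3>\|D\|^2$, it holds because $\|D\|^2$
is the sum of the squared singular values.

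By \eqref{minmax}, we have $|Dv|\leq\varepsilon|v|$ on a subspace of codimension at
most $n\varepsilon$. For $x\geq0$, we also have $|Mv|\leq x|v|$ on a subspace of
dimension $nF_{\mu[M]}(x)$. On their intersection,
$|(M+D)v|\leq(x+\varepsilon)|v|$, and so
\[
F_{\mu[M+D]}(x+\varepsilon)\geq F_{\mu[M]}(x)-\varepsilon .
\]
For $x<0$ this inequality is trivial. Replacing $(M,D)$ by $(M+D,-D)$ gives the
other inequality in the definition of $d$.
\end{proof}

In particular $M\mapsto\mu[M]$ is continuous, so $\mu^{(n)}_t=\mu[N^{(n)}(t)]$ is
continuous in $t$. The limit $\mu_{c,H}(t)$ is continuous in $t$ as well, being the
law of $t^{2H}\xi$ for a fixed variable $\xi$ with law $\mu_c$.

\section{Proof of the functional limit.}

Throughout this section $T>0$ is fixed.

\subsection{Oscillation of the entries.}

For $\eta>0$, consider the i.i.d.\ random variables
\[
\omega_{ij}(\eta)=\sup\big\{|b_{ij}(t)-b_{ij}(s)|:\ s,t\in[0,T],\ |t-s|\leq\eta\big\}.
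\]

\begin{lemma}\label{osc}
The quantity $\rho(\eta)=\max(c,1)^2\,\E[\omega_{11}(\eta)^2]$ is finite and tends
to $0$ as $\eta\to0$. For each $\eta>0$, almost surely,
\[
\limsup_{n\to\infty}\frac1{n^2}\sum_{i\leq p,\,j\leq n}\omega_{ij}(\eta)^2\leq\rho(\eta).
\]
\end{lemma}

\begin{proof}
The variable $S=\sup_{[0,T]}|b_{11}|$ is square integrable. This is standard: $S$
is at most the sum over $k\geq0$ of the largest absolute increment of $b_{11}$ over
the $2^k$ dyadic subintervals of $[0,T]$, so that
$\|S\|_{L^q}\leq\|b_{11}(T)\|_{L^q}\sum_k2^{k/q-kH}<\infty$ for $q=2/H$. Since
$\omega_{11}(\eta)\leq2S$ and the paths are continuous, the first claim follows by
dominated convergence. For the second, extend the sum to all $i,j\leq\max(p,n)$
and apply the strong law of large numbers along these nested squares.
\end{proof}

\subsection{Uniform convergence of the empirical spectral measures.}

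\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eta>0$. For $t\in[0,T]$, let $s=\eta\lfloor t/\eta\rfloor$ and write
\[
N^{(n)}(t)=A^{(n)}+\big(B^{(n)}(t)-B^{(n)}(s)\big)+B^{(n)}(s).
\]
Remove the first summand using the first bound of Lemma \ref{pert}, and the second
summand using the second bound. Since $\mu[A^{(n)}]=\mu_0^{(n)}$, the triangle
inequality gives
\begin{equation}\label{key}
\begin{split}
d\big(\mu^{(n)}_t,\mu_{c,H}(t)\big)\leq{}&d\big(\mu^{(n)}_0,\delta_0\big)
+\bigg(\frac1{n^2}\sum_{i\leq p,\,j\leq n}\omega_{ij}(\eta)^2\bigg)^{1/3}\\
&+d\big(\mu[B^{(n)}(s)],\mu_{c,H}(s)\big)+d\big(\mu_{c,H}(s),\mu_{c,H}(t)\big).
\end{split}
\end{equation}
The first two terms do not depend on $t$. The first tends to $0$ by hypothesis, and
the second is controlled by Lemma \ref{osc}. In the third, $s$ takes only finitely
many values. This term vanishes for $s=0$. For $s>0$ it tends to $0$ almost surely
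by Proposition \ref{mp}, because the variables $s^{-H}b_{ij}(s)$ are independent
standard normals. Hence, almost surely,
\[
\limsup_{n\to\infty}\sup_{t\in[0,T]}d\big(\mu^{(n)}_t,\mu_{c,H}(t)\big)
\leq\rho(\eta)^{1/3}
+\sup_{\substack{s,t\in[0,T]\\|t-s|\leq\eta}}d\big(\mu_{c,H}(s),\mu_{c,H}(t)\big).
\]
As $\eta\to0$ along a sequence, the right-hand side tends to $0$, by Lemma \ref{osc}
and the uniform continuity of $\mu_{c,H}$ on $[0,T]$. Taking $T=1,2,\dots$ finishes
the proof.
\end{proof}

\begin{remark}
Inequality \eqref{key} holds path by path. The matrices $A^{(n)}$ may therefore be
random, and may depend on the $b_{ij}$ in any way. If $\mu_0^{(n)}\to\delta_0$
almost surely, or in probability, then the conclusion of Theorem \ref{main} holds in
the same sense.
\end{remark}

\begin{remark}
The argument also applies in the setting of \cite[Remark 2]{PPP}, where $A^{(n)}$ is
deterministic and $\mu^{(n)}_0$ tends to an arbitrary probability measure. In that
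case Dozier and Silverstein \cite{DS} show that, for each fixed $t$, the measure
$\mu_t^{(n)}$ converges almost surely to a deterministic probability measure
$\mu_t$. By Lemmas \ref{pert} and \ref{osc}, almost surely,
\[
\limsup_{n\to\infty}\sup_{\substack{s,t\in[0,T]\\|t-s|\leq\eta}}
d\big(\mu^{(n)}_t,\mu^{(n)}_s\big)\leq\rho(\eta)^{1/3}.
\]
Thus $d(\mu_t,\mu_s)\leq\rho(\eta)^{1/3}$ for such $s$ and $t$, and comparison with
the grid gives
$\limsup_n\sup_{t\leq T}d(\mu^{(n)}_t,\mu_t)\leq2\rho(\eta)^{1/3}$. The convergence
is again almost sure in $C(\R_+,\Pr(\R))$.
\end{remark}

\section*{Appendix. The limit at a fixed time.}

The following proof of Proposition \ref{mp} is the classical one for Gaussian
matrices; see \cite[Chapter 7]{PS}. It rests on Gaussian integration by parts and the
Gaussian Poincar\'e inequality: for a bounded smooth function $f$ with bounded
gradient,
\[
\E[G_{ij}f(G)]=\E[\partial_{ij}f(G)]\qquad\text{and}\qquad
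\Var f(G)\leq\E\|\nabla f(G)\|^2,
\]
where $\partial_{ij}=\partial/\partial G_{ij}$.

\begin{proof}[Proof of Proposition \ref{mp}]
Let $W=n^{-1}G^*G$ have empirical spectral measure $\nu_n$. Fix $w>0$ and put
$R=(W+wI)^{-1}$ and
\[
h=\int\frac{x}{x+w}\,\nu_n(dx)=1-\frac wn\tr R
=\frac1{n^2}\sum_{i,j}G_{ij}(GR)_{ij}\in[0,1].
\]
From $\partial_{ij}R=-n^{-1}R(e_je_i^*G+G^*e_ie_j^*)R$ we get
\[
\partial_{ij}h=\frac{2w}{n^2}(GR^2)_{ij},\qquad
\partial_{ij}(GR)_{ij}=R_{jj}-\frac1n(GRG^*)_{ii}R_{jj}-\frac1n(GR)_{ij}^2 .
\]
The first identity gives $\Var h\leq4w^2n^{-3}\,\E\tr(WR^4)\leq4/(wn^2)$. Therefore
$h-\E h\to0$ almost surely, by Chebyshev's inequality and the Borel--Cantelli lemma.
The second identity, summed over $i$ and $j$, gives
\[
w\,\E h=\frac w{n^2}\,\E\big[(p-nh)\tr R-\tr(WR^2)\big]
=\E\Big[\Big(\frac pn-h\Big)(1-h)\Big]+O(1/n),
\]
since $0\leq w\tr(WR^2)\leq n$. As $\Var h\to0$, every limit point $y$ of $\E h$
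satisfies $wy=(c-y)(1-y)$. This quadratic equation has exactly one root in $[0,1]$.
Writing $\alpha=1+c+w$, we conclude that, almost surely,
\[
h\longrightarrow\frac{\alpha-\sqrt{\alpha^2-4c}}2
=\frac1{2\pi}\int_0^\pi\frac{4c\sin^2\theta}{\alpha+2\sqrt c\cos\theta}\,d\theta
=\int\frac{x}{x+w}\,\mu_c(dx).
\]
The first equality is an elementary integral, and the second is the substitution
$x=1+c+2\sqrt c\cos\theta$.

Consequently, almost surely, $\int(x+w)^{-1}\nu_n(dx)\to\int(x+w)^{-1}\mu_c(dx)$ for
all rational $w>0$. By analyticity, every vague limit point of $(\nu_n)$ has the same
Stieltjes transform as $\mu_c$, and so equals $\mu_c$. Since $\mu_c$ has mass one, the
convergence is weak.
\end{proof}

\end{document}
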